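\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\smallskip}
\newcommand{\xhdr}[1]{\subsubsection*{{\bf #1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{When Does Social Power Settle Down?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People who have shaped a group's opinions tend to trust themselves more
afterwards, and this in turn changes how much they shape the group. For the
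Friedkin--Johnsen model of opinion formation, Tian, Jia, Mirtabatabaei, Wang,
Friedkin and Bullo conjectured that this feedback always drives the
distribution of social power to a single equilibrium, exponentially fast, both
over a sequence of issues and within one issue.

We prove both parts of the conjecture, for every network and all positive levels
of stubbornness. If each person puts weight at least $\eps$ on her internal
opinion, the error decays at rate $\Omega(\eps)$ per issue and $\Omega(\eps^2)$
per round of a single discussion, and both orders are best possible. The proof
treats a change in self-appraisal as a rank-one change to an underlying
quadratic game. We also settle convergence for Friedkin's original rule, in
which stubbornness itself follows power. Under that rule power converges on
every connected undirected network, but on a directed network of six people it
can pass from one leader to the next forever.
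\end{abstract}

\section{Introduction}

\xhdr{Opinions and Social Power in a Network}
A standard account of opinion formation has each member of a group repeatedly
average the opinions of others \cite{degroot}. In the version due to Friedkin
and Johnsen \cite{fj}, each of $n\ge2$ agents also keeps returning to an
\emph{internal opinion} $s_i$. Agent $i$ has a \emph{susceptibility} $\theta_i$,
and we call $1-\theta_i$ her \emph{stubbornness}. She gives a \emph{self-weight}
$w_i\in[0,1]$ to her own current opinion and divides the remainder according to
row $i$ of a row-stochastic matrix $C$ with zero diagonal. Writing
$\Theta=\diag(\theta)$, the opinions evolve by
\begin{equation}\label{eq:fj}
y(k+1)=\Theta W(w)\,y(k)+(I-\Theta)s,
\qquad W(w)=\diag(w)+(I-\diag(w))\,C .
\end{equation}
Unless we say otherwise, $0\le\theta_i<1$ for all $i$, and we put
\[
\eps=\min_i\,(1-\theta_i).
\]
The opinions then converge to $V(w)s$, where
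$V(w)=(I-\Theta W(w))^{-1}(I-\Theta)$. The entry $V_{ji}$ is the share of $j$'s
final opinion that comes from $i$'s internal opinion. The \emph{social power} of
$i$ is her average share, and so the vector of powers is
\[
F(w)=\tfrac1n\,V(w)^T\one .
\]
It lies in the simplex of probability vectors.

\xhdr{Self-Appraisal and the Convergence Problem}
Friedkin \cite{friedkin11} proposed that self-weights are themselves a product
of social influence. By his mechanism of \emph{reflected appraisal}, an agent
adopts as her self-weight the power she has just exercised. If the group
discusses a \emph{sequence of issues}, each to completion, the powers obey
\begin{equation}\label{eq:seq}
x(t+1)=F(x(t)).
\end{equation}
Appraisals may instead be revised after every round of a \emph{single issue}. The
opinions after $k$ rounds are then $M(k)s$, where $M(0)=I$ and
\begin{equation}\label{eq:single}
M(k+1)=\Theta W(x(k))\,M(k)+I-\Theta,\qquad x(k+1)=\tfrac1n\,M(k+1)^T\one .
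\end{equation}

Without stubbornness, the process on issue sequences is the DeGroot--Friedkin
model. Its convergence was established by Jia et al.\ \cite{jmfb} and sharpened
by Ye et al.\ \cite{ye}, and a single-issue version appears in \cite{jfb}. The
analysis of issue sequences in \cite{jmfb,ye} relies on a closed formula for $F$
in terms of the stationary distribution of $C$, which stubbornness destroys.

Mirtabatabaei et al.\ \cite{mjfb} took up (\ref{eq:seq}) in 2014. They studied
the existence and uniqueness of its equilibria, and proved convergence for doubly
stochastic networks with equal stubbornness. Tian et al.\ \cite{tian} studied
both (\ref{eq:seq}) and (\ref{eq:single}). They proved convergence when the
susceptibilities are small enough, along with further results for star networks.
On the strength of Monte Carlo experiments they made the following conjecture.

\begin{quote}
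\emph{For every $C$ and all susceptibilities $\theta_i<1$, every trajectory of
(\ref{eq:seq}) and of (\ref{eq:single}) converges exponentially fast to an
equilibrium that depends only on $C$ and $\Theta$.}
\end{quote}

To our knowledge this has remained open. The feedback is positive, since power
raises self-weight and self-weight raises power, and so one could reasonably
expect an early advantage to lock itself in. Simulations can also mislead when a
network evolves together with the opinions on it: the long-standing convergence
conjecture for heterogeneous Hegselmann--Krause dynamics was recently refuted
\cite{et,how}.

\xhdr{Self-Appraisal as a Change to a Game}
Our starting point is the work of Bindel, Kleinberg and Oren \cite{bko}, who read
the Friedkin--Johnsen limit as the Nash equilibrium of a game with quadratic
costs. In our notation, agent $i$ chooses $y_i$ to minimize
\begin{equation}\label{eq:game}
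(y_i-s_i)^2+d_i\sum_j C_{ij}(y_i-y_j)^2,
\qquad d_i=\frac{\theta_i(1-w_i)}{1-\theta_i}.
\end{equation}
With $L=I-C$ and $D=\diag(d)$, this gives $V=(I+DL)^{-1}$. Thus a change in
$w_i$ merely rescales the edges leaving $i$.

The subject of \cite{bko} is the price of anarchy of this game, and
self-appraisal plays no part there. We take three tools from that paper.
Reweighting an edge is a rank-one update, which moves the equilibrium along the
\emph{influence vector} $Ve_i$ of its tail $i$. The largest entry of that vector
is $V_{ii}$. Finally, on undirected graphs the equilibrium minimizes a quadratic
form. The second fact says that everyone influences herself more than she
influences the group on average, so that $V_{ii}>F_i$. This is the inequality
that keeps the feedback in check.

\xhdr{Our Results: A Sequence of Issues}
As a first example, take two agents with $\theta_1=\theta_2=1-\eps$. On the
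simplex, (\ref{eq:seq}) becomes
\begin{equation}\label{eq:two}
x_1(t+1)-\tfrac12=(1-\eps)\left(x_1(t)-\tfrac12\right).
\end{equation}
An early advantage does fade, but this takes about $1/\eps$ issues.

In Section~\ref{sec:seq} we show that no network is slower by more than a factor
of two in the exponent. The map $F$ has a unique fixed point $x^*$, and
\[
\|x(t)-x^*\|_1\le\frac4\eps\left(1-\frac\eps2\right)^{t-1}.
\]
The bound does not involve $n$ and requires no connectivity. We prove it by
showing that $F$ contracts in the coordinates $-\ln(1-x_i)$; the corresponding
differential metric was used for the DeGroot--Friedkin model in \cite{ye}. The
argument extends to networks that change between issues and to groups in which
some agents are not stubborn at all. It also shows that reflected appraisal sits
exactly at a threshold. The rule $1-w_i=(1-x_i)^\gamma$ has a unique equilibrium
for $0\le\gamma\le1$, and can have several for every $\gamma>1$.

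\xhdr{Our Results: A Single Issue}
In (\ref{eq:single}) the opinions are not at equilibrium when the appraisals
change, and current power depends on all earlier appraisals. In
Section~\ref{sec:single} we obtain an exact formula for this dependence and
deduce that
\[
\|x(k)-x^*\|_1\le\frac{12n}{\eps^3}\left(1-\frac{\eps^2}{7}\right)^{k}
\]
for the same $x^*$. This completes the proof of the conjecture. For the two
agents above the exact factor is $1-\eps^2$, so the order of the rate is again
optimal. Convergence persists when agents speak at arbitrary times and learn of
their power with unbounded delays.

\xhdr{Our Results: Stubbornness That Follows Power}
In Friedkin's original formulation stubbornness is not a fixed trait. It equals
the self-weight, so that $1-\theta_i=w_i=x_i$. This rule has been examined
through simulations and experiments with small groups \cite{friedkin11,fjb}, and
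we know of no general convergence theorem or counterexample for it.

In Section~\ref{sec:coupled} we show that the answer depends on whether influence
is mutual. On a connected undirected network every trajectory converges, although
the limit may depend on the starting point. On the directed network in
Figure~\ref{fig:six}, there is an open set of starting points from which each of
three leaders comes arbitrarily close to holding all the power, infinitely often.

\begin{figure}[ht]
\[
\xymatrix@C=2.4em@R=1.5em{
 & & 2' \ar@<.5ex>[d] & & \\
 & & 2 \ar@<.5ex>[u] \ar[dr] & & \\
1' \ar@<.5ex>[r] & 1 \ar@<.5ex>[l] \ar[ur] & & 3 \ar[ll] \ar@<.5ex>[r] & 3' \ar@<.5ex>[l]
}
\]
\caption{\small A network in which power need not settle when stubbornness
follows power. An edge from $i$ to $j$ means that $i$ listens to $j$. Each agent
divides her attention equally among her outgoing edges.\label{fig:six}}
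\end{figure}

\section{A Sequence of Issues}\label{sec:seq}

In this section we prove that (\ref{eq:seq}) is a contraction in a suitable
metric, and then give three extensions. We begin with two facts about the
equilibrium of the game. They are quantitative versions of the influence-vector
lemma and the rank-one update in \cite{bko}.

It helps to read $V$ in terms of a random walk. At agent $i$, the walk stops with
probability $1-\theta_i$, and otherwise takes a step according to $W(w)$. Since
$V=\sum_{m\ge0}(\Theta W)^m(I-\Theta)$, the entry $V_{ji}$ is the probability
that the walk started at $j$ stops at $i$. In particular, $V$ is row-stochastic.

\begin{lemma}\label{lem:influence}
Let $w\in[0,1]^n$, $V=V(w)$ and $x=F(w)$. Then for every $i$,
\[
V_{ii}\ge\eps,\qquad x_i\ge\frac\eps n,\qquad
V_{ii}-x_i\ge\frac{n-1}{n}\,\eps V_{ii}.
\]
Moreover, $\rho_i=(1-V_{ii})/(1-x_i)$ is at most $1-\eps^2/2$, and is at most
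$1-\eps/2$ if $n=2$.
\end{lemma}
\begin{proof}
The walk from $i$ stops immediately with probability at least $\eps$, which gives
the first two bounds. For $j\ne i$, the walk from $j$ reaches $i$ with
probability at most $\theta_j$, so $V_{ji}\le\theta_jV_{ii}\le(1-\eps)V_{ii}$.
Averaging over $j$ gives the third. Hence
$1-\rho_i=(V_{ii}-x_i)/(1-x_i)\ge\eps^2/2$.

Now let $n=2$, and let $j$ be the other agent. The $(i,i)$ entry of $(I+DL)V=I$
reads $1-V_{ii}=d_i(V_{ii}-V_{ji})=2d_i(V_{ii}-x_i)$. So
$1-\rho_i=1/(2d_i+1)$, and this is at least $\eps/2$ because
$d_i\le(1-\eps)/\eps$.
\end{proof}

\begin{lemma}\label{lem:update}
Let $w\in[0,1]^n$ and $w'\in[0,1)^n$. Put $V'=V(w')$, and let $H$ be diagonal
with $H_{ii}=(w_i-w_i')/(1-w_i')$. Then
\begin{align}
\Theta W(w)V'+I-\Theta&=V'+(I-\Theta)H(I-V'),\label{eq:onestep}\\
V(w)-V'&=V(w)H(I-V').\label{eq:update}
\end{align}
\end{lemma}
\begin{proof}
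We have $W(w)=I-\diag(\one-w)L$. The equation $V'=\Theta W(w')V'+I-\Theta$ can
therefore be written as
\[
\Theta\,\diag(\one-w')LV'=(I-\Theta)(I-V').
\]
Also $W(w)-W(w')=H\,\diag(\one-w')L$, and diagonal matrices commute. Hence
$\Theta(W(w)-W(w'))V'=(I-\Theta)H(I-V')$, which is (\ref{eq:onestep}). By
(\ref{eq:onestep}),
\[
(I-\Theta W(w))(V(w)-V')=(I-\Theta)H(I-V'),
\]
and multiplying by $(I-\Theta W(w))^{-1}$ gives (\ref{eq:update}).
\end{proof}

Averaging the rows of (\ref{eq:update}) and letting $w$ approach $w'$, we find
that at every $w\in[0,1)^n$,
\begin{equation}\label{eq:jacobian}
\frac{\partial F_j}{\partial w_i}=\frac{x_i(\delta_{ij}-V_{ij})}{1-w_i},
\qquad\text{where } x=F(w).
\end{equation}

Before the main theorem, we record what (\ref{eq:jacobian}) gives with no further
work. Since $1-V_{ii}=d_i(LV)_{ii}\le d_i$, the absolute values in
(\ref{eq:jacobian}) sum over $j$ to at most $2\theta_i/(1-\theta_i)$. So $F$
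contracts in the $\ell_1$ norm when all $\theta_i<1/3$. This estimate becomes
useless as the agents grow less stubborn, and we need a different distance. For
$x,x'\in[0,1)^n$, define
\[
\dist(x,x')=\sum_i\bigl|\ln(1-x_i)-\ln(1-x_i')\bigr| .
\]

\begin{theorem}\label{thm:seq}
For all $w,w'\in[0,1)^n$,
\[
\dist(F(w),F(w'))\le(1-\eps/2)\,\dist(w,w').
\]
The map $F$ has exactly one fixed point $x^*$ in $[0,1]^n$. For every
$x(0)\in[0,1]^n$ and $t\ge1$, the trajectory of (\ref{eq:seq}) satisfies
$\|x(t)-x^*\|_1\le(4/\eps)(1-\eps/2)^{t-1}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:influence}, $1-F_j\ge(n-1)\eps/n\ge\eps/2$. In the coordinates
$z_i=-\ln(1-w_i)$, the map $F$ therefore becomes a smooth map $\Phi$ from
$[0,\infty)^n$ to itself, and $\dist$ becomes the $\ell_1$ distance. By
(\ref{eq:jacobian}),
\[
\frac{\partial\Phi_j}{\partial z_i}=\frac{x_i(\delta_{ij}-V_{ij})}{1-x_j}.
\]
The $\ell_1$ operator norm of this Jacobian is the largest of the sums
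\begin{equation}\label{eq:column}
c_i=(1-V_{ii})\frac{x_i}{1-x_i}+\sum_{j\ne i}V_{ij}\frac{x_i}{1-x_j}.
\end{equation}
Since $x_i\le1-x_j$ and $\sum_{j\ne i}V_{ij}=1-V_{ii}$, we already have
\begin{equation}\label{eq:crude}
c_i\le(1-V_{ii})\left(\frac{x_i}{1-x_i}+1\right)=\rho_i<1 .
\end{equation}
To get the right order in $\eps$, we also use the power held by third parties.

\begin{claim}
For every $i$, $c_i\le1-\eps/2$.
\end{claim}
\begin{proof}
For $n=2$ this follows from (\ref{eq:crude}) and Lemma~\ref{lem:influence}. Let
$n\ge3$, and write $v=V_{ii}$. The agents other than $i$ and $j$ hold power at
least $(n-2)\eps/n\ge\eps/3$. Using $x_i\le v$ and $\eps\le v$, we get
\[
\frac{x_i}{1-x_j}\le\frac{x_i}{x_i+\eps/3}
=1-\frac{\eps/3}{x_i+\eps/3}\le1-\frac{\eps}{4v}.
\]
Thus $c_i\le\rho_i-\eps(1-v)/(4v)$. Lemma~\ref{lem:influence} gives
$\rho_i\le1-(v-x_i)\le1-\frac23\eps v$, and so
\[
c_i\le1-\eps\left(\frac{2v}3+\frac1{4v}-\frac14\right)
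\le1-\eps\left(\frac2{\sqrt6}-\frac14\right)\le1-\frac\eps2 .
\]
\end{proof}

The domain of $\Phi$ is convex and closed. Hence $\Phi$ is a contraction with
factor $1-\eps/2$, and it has a unique fixed point. Every fixed point of $F$ has
all its coordinates below $1$, so $F$ has a unique fixed point as well. Finally,
any two points $x,x'$ in the range of $F$ satisfy
\[
\|x-x'\|_1\le\dist(x,x')\le(2/\eps)\|x-x'\|_1\le4/\eps .
\]
Applying the contraction from time $1$ onward completes the proof.
\end{proof}

By (\ref{eq:two}), the factor $1-\eps/2$ cannot be replaced by anything smaller
than $1-\eps$.

\subsection{Changing Networks, Distorted Appraisals and Missing Internal Opinions}

Neither the metric nor the contraction factor depends on the network. Our first
extension follows at once.

\begin{corollary}
Let $C$ and $\Theta$ change arbitrarily from issue to issue, with all
susceptibilities at most $1-\eps$. Then any two trajectories driven by the same
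sequence of networks are within $\ell_1$ distance $(4/\eps)(1-\eps/2)^{t-1}$ at
time $t\ge1$.
\end{corollary}

Next, suppose that agents misjudge their power, and agent $i$ adopts the
self-weight $g_i(x_i)$. Distortions of this kind were introduced for the
DeGroot--Friedkin model in \cite{ya}.

\begin{proposition}
If each $g_i:[0,1)\to[0,1)$ is differentiable and
$(1-u)|g_i'(u)|\le1-g_i(u)$ for all $u$, then Theorem~\ref{thm:seq} holds on
$[0,1)^n$ for the map $x\mapsto F(g(x))$. This covers $g_i(u)=1-(1-u)^\gamma$ for
$0\le\gamma\le1$. For every $\gamma>1$, there is a group of two stubborn agents
for which this rule has at least three equilibria.
\end{proposition}
\begin{proof}
The hypothesis implies $\dist(g(x),g(x'))\le\dist(x,x')$, which proves the first
statement. For two agents, inverting $I+DL$ gives
\[
F_1=\frac12+\frac{d_2-d_1}{2(1+d_1+d_2)} .
\]
Let both have susceptibility $\theta$, and put $b=\theta/(1-\theta)$. On the
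simplex, $d_1=b(1-x_1)^\gamma$ and $d_2=bx_1^\gamma$. The resulting map on
$x_1\in[0,1]$ takes values in $(0,1)$ and fixes $\frac12$. Its derivative there is
$\gamma\beta/(1+\beta)$, where $\beta=2^{1-\gamma}b$. If $\gamma>1$ and $\theta$
is close to $1$, this exceeds $1$, so there is another fixed point on each side
of $\frac12$.
\end{proof}

Last, we allow agents with $\theta_i=1$, who ignore their internal opinions. Let
$P=\{i:\theta_i<1\}$. Assume that every agent has a path to $P$ in the graph of
$C$, and that $x_i(0)<1$ for $i\notin P$. The walk then stops almost surely, so
(\ref{eq:seq}) is well defined.

\begin{proposition}
Under these assumptions, (\ref{eq:seq}) converges exponentially fast to a limit
that does not depend on $x(0)$.
\end{proposition}
\begin{proof}
The walk stops only in $P$, so $x(t)$ is supported on $P$ for $t\ge1$. If $|P|=1$
we are done. Otherwise, let $\eps=\min_{i\in P}(1-\theta_i)$, and restrict $F$ to
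vectors supported on $P$. Fix $i\in P$. As before, $V_{ii}\ge\eps$ and
$V_{ji}\le\theta_jV_{ii}$ for all $j\ne i$. At least one such $j$ lies in $P$, so
$V_{ii}-x_i\ge\eps^2/n$. The proofs of Lemma~\ref{lem:update} and of
(\ref{eq:crude}) are unchanged. Hence $F$ contracts $\dist$ by the factor
$1-\eps^2/n$.
\end{proof}

\section{A Single Issue}\label{sec:single}

We start with an example showing that revising appraisals within one discussion
gives a slower rate than (\ref{eq:two}). We then prove that the example is the
worst case, up to a constant in the exponent.

\begin{example}\label{ex:single}
Let $n=2$ and $\theta_1=\theta_2=1-\eps$, and let $x(0)$ lie in the simplex. Then
$W(x(k))=\one x(k)^T$. For $k\ge1$ the rows of $M(k)-\eps I$ are therefore equal,
and so $M(k)=\eps I+\one(x(k)-\frac\eps2\one)^T$. Substituting into
(\ref{eq:single}) gives
\[
x_1(k+1)-\tfrac12=(1-\eps^2)\left(x_1(k)-\tfrac12\right)\qquad(k\ge1).
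\]
\end{example}

\subsection{Convergence in a General Network}

The state of (\ref{eq:single}) is a whole matrix, and we do not look for a metric
in which it contracts. Instead, we bound the current error in the powers by a
weighted sum of past errors in the self-weights. We use a weighted maximum norm,
as is customary for iterations with delays \cite{bt}.

Let $x^*$ be the fixed point from Theorem~\ref{thm:seq}. Put $V^*=V(x^*)$, and
let $\rho_i=(1-V^*_{ii})/(1-x_i^*)$. Define a nonnegative matrix $R$ by
\[
R_{ii}=0,\qquad R_{ij}=\frac{V^*_{ij}}{1-x_i^*}\quad(i\ne j).
\]
Row $i$ of $R$ sums to $\rho_i\le1-\eps^2/2$. For $n\ge3$ let
$\xi^T=\one^T\sum_{m\ge0}R^m$, and for $n=2$ let $\xi=\one$. In both cases,
\begin{equation}\label{eq:xi}
\xi_j\ge1,\qquad\sum_i\xi_iR_{ij}\le\xi_j,\qquad\|\xi\|_1\le2n/\eps^2 .
\end{equation}
We write $\|u\|_\xi=\max_j|u_j|/\xi_j$.

It costs nothing to treat a more general process. In round $k$, only some of the
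agents update; they are marked by a diagonal $0/1$ matrix $S(k)$. They use
arbitrary self-weights $w(k)\in[0,1]^n$. Starting from any row-stochastic $M(0)$,
we have
\begin{equation}\label{eq:general}
M(k+1)=A(k)M(k)+S(k)(I-\Theta),\qquad A(k)=I-S(k)+S(k)\Theta W(w(k)).
\end{equation}
Every $M(k)$ is row-stochastic, and we set $x(k)=\frac1nM(k)^T\one$ for $k\ge1$.
Let $\Pi(k,l)=A(k-1)\cdots A(l)$, with $\Pi(k,k)=I$, and let $r(k)$ be the largest
row sum of $\Pi(k,0)$. For $0\le l<k$, define
\[
a_i(k,l)=\tfrac1n\bigl(\one^T\Pi(k,l+1)S(l)(I-\Theta)\bigr)_i,
\qquad a(k,l)=\sum_ia_i(k,l).
\]
Thus $a_i(k,l)$ is the part of $i$'s power at time $k$ that she contributed in
round $l$.

\begin{lemma}\label{lem:memory}
Suppose that every agent has updated at least once before time $k$. Then for each
$j$ there are numbers $0\le b_j(k,l)\le a(k,l)$ with
$\sum_{l<k}b_j(k,l)\le1-\eps/3$ such that
\[
\frac{|x_j(k)-x_j^*|}{\xi_j}\le r(k)+\sum_{l<k}b_j(k,l)\,\|w(l)-x^*\|_\xi .
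\]
\end{lemma}
\begin{proof}
Unrolling (\ref{eq:general}) gives
\begin{equation}\label{eq:unroll}
M(k)=\Pi(k,0)M(0)+\sum_{l<k}\Pi(k,l+1)S(l)(I-\Theta).
\end{equation}
All terms are nonnegative, so
\begin{equation}\label{eq:mass}
\sum_{l<k}a_i(k,l)\le x_i(k).
\end{equation}

Next, apply (\ref{eq:onestep}) with $w'=x^*$. Let $H(l)$ be diagonal with entries
$(w_i(l)-x_i^*)/(1-x_i^*)$. Then
\begin{equation}\label{eq:error}
M(l+1)-V^*=A(l)\,(M(l)-V^*)+S(l)(I-\Theta)H(l)(I-V^*).
\end{equation}
Unrolling this and averaging the rows, we obtain the exact formula
\[
x_j(k)-x_j^*=\tfrac1n\bigl(\one^T\Pi(k,0)(M(0)-V^*)\bigr)_j
+\sum_{l<k}\sum_ia_i(k,l)\,\frac{w_i(l)-x_i^*}{1-x_i^*}\,(\delta_{ij}-V^*_{ij}).
\]
The first term is at most $r(k)$ in absolute value, since the entries of
$M(0)-V^*$ lie in $[-1,1]$. The stated inequality therefore holds with
\[
b_j(k,l)=a_j(k,l)\rho_j+\sum_{i\ne j}a_i(k,l)\frac{\xi_iR_{ij}}{\xi_j}.
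\]
By (\ref{eq:xi}), $b_j(k,l)\le a(k,l)$. By (\ref{eq:mass}),
\begin{equation}\label{eq:total}
\sum_{l<k}b_j(k,l)\le x_j(k)\rho_j+\sum_{i\ne j}x_i(k)\frac{\xi_iR_{ij}}{\xi_j}.
\end{equation}

If $n=2$, the right side of (\ref{eq:total}) is a convex combination of $\rho_1$
and $\rho_2$, so it is at most $1-\eps/2$ by Lemma~\ref{lem:influence}. Suppose
that $n\ge3$. Every agent has updated, so the diagonal entries of $M(k)$ are at
least $\eps$, and every power is at least $\eps/n$. Hence
$x_i(k)\le1-x_j(k)-\eps/3$ for $i\ne j$. By (\ref{eq:xi}), the right side of
(\ref{eq:total}) is at most $x_j(k)+(1-x_j(k)-\eps/3)=1-\eps/3$.
\end{proof}

We can now prove the second half of the conjecture.

\begin{theorem}\label{thm:single}
For every $x(0)\in[0,1]^n$ and every row-stochastic $M(0)$, the trajectory of
(\ref{eq:single}) satisfies
\[
\|x(k)-x^*\|_1\le\frac{12n}{\eps^3}\left(1-\frac{\eps^2}7\right)^k ,
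\]
and $M(k)$ converges exponentially fast to $V^*$.
\end{theorem}
\begin{proof}
Here $S(k)=I$ and $w(k)=x(k)$. Every $A(k)$ has row sums at most $1-\eps$, so
$r(k)\le(1-\eps)^k$. Put $\lambda=1-\eps^2/7$. We first show that old rounds
contribute little.

\begin{claim}\label{clm:tail}
$\displaystyle\sum_{l<k}a(k,l)\bigl(\lambda^{l-k}-1\bigr)\le\eps/6$.
\end{claim}
\begin{proof}
For $0\le m<k$, the sum $\sum_{l<k-m}a(k,l)$ is the average row sum of
\[
\Pi(k,k-m)\sum_{l<k-m}\Pi(k-m,l+1)(I-\Theta).
\]
By (\ref{eq:unroll}), the second factor has row sums at most $1$. Hence
$\sum_{l<k-m}a(k,l)\le(1-\eps)^m$. Since
$\lambda^{l-k}-1=(\lambda^{-1}-1)\sum_{m=0}^{k-l-1}\lambda^{-m}$, the sum in the
claim is at most
\[
(\lambda^{-1}-1)\sum_{m\ge0}\left(\frac{1-\eps}{\lambda}\right)^m
=\frac{1-\lambda}{\lambda-1+\eps}=\frac{\eps}{7-\eps}\le\frac\eps6 .
\]
\end{proof}

We prove by induction that $\|x(k)-x^*\|_\xi\le(6/\eps)\lambda^k$. For $k=0$ the
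left side is at most $1$. For $k\ge1$, Lemma~\ref{lem:memory} and
Claim~\ref{clm:tail} give
\[
\sum_{l<k}b_j(k,l)\lambda^{l-k}
\le\sum_{l<k}b_j(k,l)+\sum_{l<k}a(k,l)\bigl(\lambda^{l-k}-1\bigr)\le1-\frac\eps6 .
\]
Using Lemma~\ref{lem:memory} again, together with $1-\eps\le\lambda$,
\[
\|x(k)-x^*\|_\xi\le\lambda^k+\frac6\eps\left(1-\frac\eps6\right)\lambda^k
=\frac6\eps\,\lambda^k .
\]
Multiplying by $\|\xi\|_1\le2n/\eps^2$ gives the stated bound. In
(\ref{eq:error}), the last term now decays exponentially and $A(l)$ has row sums
at most $1-\eps$. So $M(k)-V^*$ decays exponentially as well.
\end{proof}

In particular, the opinions converge to the Nash equilibrium of the game
(\ref{eq:game}) with self-weights $x^*$.

\subsection{Asynchronous Updates and Delayed Appraisals}

Lemma~\ref{lem:memory} makes no assumption about when agents speak or how recent
their information is. This yields convergence under very weak conditions on the
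schedule.

\begin{theorem}
In (\ref{eq:general}), suppose that every agent updates infinitely often. Suppose
also that $w_i(k)=x_i(\tau_i(k))$, where $x(0)\in[0,1]^n$,
$0\le\tau_i(k)\le k$, and $\tau_i(k)\to\infty$. Then $x(k)\to x^*$.
\end{theorem}
\begin{proof}
Fix $l_0$, and consider the vector $\Pi(k,l_0)\one$ as $k$ grows. Its largest
entry never increases. If that entry is $U$ at some time, then every agent who
updates later has an entry of at most $(1-\eps)U$ from then on. Hence
$\Pi(k,l_0)\one\to0$.

Let $E=\limsup_k\|x(k)-x^*\|_\xi\le1$ and $\delta>0$. Choose $l_0$ so that
$\|w(l)-x^*\|_\xi\le E+\delta$ for all $l\ge l_0$. Apply Lemma~\ref{lem:memory} to
the process restarted at time $l_0$, and let $k\to\infty$. We get
$E\le(1-\eps/3)(E+\delta)$. Since $\delta$ is arbitrary, $E=0$.
\end{proof}

\section{Stubbornness That Follows Power}\label{sec:coupled}

We now return to issue sequences, and take $1-\theta_i=w_i=x_i$ as in
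\cite{friedkin11}. We assume that $C$ is irreducible and that $x$ lies in the
simplex. Write $\mu=\one/n$, and let $\circ$ denote the entrywise product.

Let $G_i(x)$ be the expected time that the walk of Section~\ref{sec:seq} spends at
$i$, when it starts at a uniformly random agent. The walk stops almost surely, so
$G^T=\mu^T(I-\Theta W)^{-1}$ is positive and continuous on the simplex. Since
$I-\Theta W=\diag(x)+\diag(\one-x)^2L$, the powers $x'$ on the next issue are
determined by
\begin{equation}\label{eq:coupled}
x'=x\circ G,\qquad x\circ G+L^T\diag(\one-x)^2\,G=\mu ,
\end{equation}
and the second equation has a unique solution $G$. Thus $G_i$ is the growth factor
of $i$'s power.

Under this rule the equilibrium is no longer unique. On the complete graph with
equal weights, at $x=e_i$, equation (\ref{eq:coupled}) gives $G_j=(n-1)/n<1$ for
all $j\ne i$. So each of the $n$ autocracies attracts all nearby states. The
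remaining question is whether trajectories converge at all.

\subsection{Undirected Graphs}

We call the network \emph{undirected} if $C_{ij}=\omega_{ij}/\pi_i$ for symmetric
weights $\omega_{ij}\ge0$, where $\pi_i=\sum_j\omega_{ij}$. Let
$\Lambda=\diag(\pi)L$ be the weighted Laplacian and $\Lambda^+$ its pseudoinverse.

As noted in \cite{bko}, the equilibrium opinions on an undirected graph minimize
a quadratic form. The powers satisfy the transposed linear system, and they
minimize a quadratic form too, with coefficients that depend on the previous
powers. The dynamics is thus a form of iteratively reweighted least squares (see,
e.g., \cite{irls}), and this leads to a potential function. To pass from a
decreasing potential to convergence we use the method of {\L}ojasiewicz, in the
form developed for descent algorithms in \cite{ama}.

\begin{theorem}\label{thm:undirected}
On a connected undirected network, every trajectory of (\ref{eq:coupled})
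converges to a fixed point.
\end{theorem}
\begin{proof}
Define
\[
J(x)=\tfrac12(x-\mu)^T\Lambda^+(x-\mu)-\sum_i\frac{(1-x_i)^3}{3\pi_i},
\qquad h_i(x)=\frac{(1-x_i)^2}{\pi_i},
\]
so that $\nabla J(x)=\Lambda^+(x-\mu)+h$. Since $L^T\diag(\pi)=\Lambda$, equation
(\ref{eq:coupled}) says that $x'-\mu=-\Lambda(h\circ G)$. The kernel of $\Lambda$
consists of the constant vectors, so for some scalar $c$,
\begin{equation}\label{eq:kkt}
\Lambda^+(x'-\mu)=c\one-h\circ G .
\end{equation}
Put $\Delta=x'-x=x\circ(G-\one)$ and $\sigma^2=\sum_ix_i(G_i-1)^2$. Then
$\one^T\Delta=0$, and $\|\Delta\|_2\le\|\Delta\|_1\le\sigma$ by Cauchy--Schwarz.
Below, $K_1$ and $K_2$ are positive constants that depend only on the network.

\begin{claim}\label{clm:descent}
$J(x)-J(x')\ge\sigma^2/K_1$.
\end{claim}
\begin{proof}
The function $u\mapsto-(1-u)^3$ is concave on $[0,1]$. Expanding the quadratic
part of $J$ around $x'$ and using (\ref{eq:kkt}), we get
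\begin{align*}
J(x')-J(x)&\le\Delta^T\Lambda^+(x'-\mu)-\tfrac12\Delta^T\Lambda^+\Delta+\Delta^Th\\
&=-\sum_ih_ix_i(G_i-1)^2-\tfrac12\Delta^T\Lambda^+\Delta .
\end{align*}
If $x_i\le\frac12$, then $h_i\ge1/(4\pi_i)$. If $x_i>\frac12$, then
$\Delta_i^2\ge\frac12x_i(G_i-1)^2$. Moreover,
$\Delta^T\Lambda^+\Delta\ge\|\Delta\|_2^2/\|\Lambda\|$. So the decrease is at least
a constant times $\sigma^2$.
\end{proof}

Trajectories may approach the boundary of the simplex. To handle this, we consider
the polynomial $\tilde J(u)=J(u\circ u)$ on the unit sphere, and write
$\mathrm{grad}\,\tilde J$ for its gradient along the sphere.

\begin{claim}\label{clm:gradient}
At $u=(\sqrt{x_i}\,)_i$, we have $\|\mathrm{grad}\,\tilde J(u)\|_2\le K_2\sigma$.
\end{claim}
\begin{proof}
The Euclidean gradient is $2u\circ\nabla J(x)$. Subtracting $2cu$ does not change
its tangential part. By (\ref{eq:kkt}),
\[
\nabla J(x)-c\one=-\Lambda^+\Delta-h\circ(G-\one).
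\]
Hence
$\|\mathrm{grad}\,\tilde J(u)\|_2\le2(\|\Lambda^+\|+\max_i\pi_i^{-1})\,\sigma$.
\end{proof}

Along a trajectory, $J(x(t))$ decreases to a limit $J_\infty$. We use the
{\L}ojasiewicz gradient inequality \cite{loj,ama} in the following form. For a
real-analytic function $\tilde J$ on the sphere and a value $J_\infty$, there are
$\alpha\in(0,1)$ and $K,\delta>0$ such that
\[
|\tilde J(u)-J_\infty|^\alpha\le K\|\mathrm{grad}\,\tilde J(u)\|_2
\quad\text{whenever }|\tilde J(u)-J_\infty|<\delta .
\]
(This follows from the local inequality by covering the compact level set.)

If $\sigma_t=0$ for some $t$, then $x(t)$ is a fixed point. Otherwise
$\phi_t=J(x(t))-J_\infty$ is positive for all $t$. For large $t$, concavity and the
two claims give
\[
\phi_t^{1-\alpha}-\phi_{t+1}^{1-\alpha}
\ge(1-\alpha)\frac{\phi_t-\phi_{t+1}}{\phi_t^{\alpha}}
\ge\frac{1-\alpha}{KK_1K_2}\,\sigma_t .
\]
The left side telescopes, so
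$\sum_t\|x(t+1)-x(t)\|_1\le\sum_t\sigma_t<\infty$. The trajectory therefore
converges, and its limit is a fixed point because $G$ is continuous.
\end{proof}

\subsection{Directed Graphs}

Theorem~\ref{thm:undirected} fails for directed graphs. In the network of
Figure~\ref{fig:six}, the agents $1,2,3$ are \emph{leaders}, with indices taken
modulo $3$, and $i'$ is the \emph{follower} of $i$. The weights are
\[
C_{i,i+1}=C_{i,i'}=\tfrac12,\qquad C_{i',i}=1 .
\]
Each leader gradually takes power from the leader she listens to. The result is an
attracting cycle of autocracies, like the cycle that May and Leonard \cite{ml}
found for three competing species. As in their setting (see also \cite{hs}), we
track the product of the three shares.

\begin{theorem}
For this network, there is a nonempty open subset of the simplex from which every
trajectory of (\ref{eq:coupled}) satisfies
\[
\limsup_{t\to\infty}x_i(t)=1\quad\text{and}\quad\liminf_{t\to\infty}x_i(t)=0
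\qquad\text{for } i=1,2,3 .
\]
\end{theorem}
\begin{proof}
Let $Z$ be the set of states in which the followers and at least one leader have no
power. It consists of three segments joining $e_1$, $e_2$ and $e_3$, and the
dynamics maps each segment to itself. We first compute the growth factors on $Z$.

\begin{lemma}\label{lem:cycle}
On $Z$ we have $G_1G_2G_3<1$ and $G_{i'}\le8/9$ for all $i$. On the segment from
$e_i$ to $e_{i+1}$, we have $G_i>1$ except at $e_i$.
\end{lemma}
\begin{proof}
When the followers have no power, (\ref{eq:coupled}) reduces to
\[
G_{i'}=\tfrac16+\tfrac12(1-x_i)^2G_i,\qquad
(1+x_i^2)\,G_i-(1-x_{i-1})^2G_{i-1}=\tfrac23 .
\]
By symmetry we may assume that $(x_1,x_2,x_3)=(a,b,0)$ with $a+b=1$. Put
$N=3(1-ab)$, which lies in $[\frac94,3]$. Using $a+b^2=b+a^2=1-ab$, one checks that
the solution is
\[
G_1=1+\frac bN,\qquad G_2=1-\frac aN,\qquad G_3=\frac23+a^2G_2 .
\]
This proves the last statement. It also gives
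\[
G_1\le\frac{13-4a}9,\qquad G_2\le\frac{3-a}3,\qquad
G_3\le\frac{2+3a^2-a^3}3\le\frac43 .
\]
All three are at most $\frac{13}9$, so $G_{i'}\le\frac16+\frac{13}{18}=\frac89$.

Next, $a^2\le a$ gives $G_1G_2\le(13-7a)/9$. Using $a^4\le a^3$,
\begin{align*}
27\,G_1G_2G_3&\le(13-7a)(2+3a^2-a^3)=26-14a+39a^2-34a^3+7a^4\\
&\le26+a\,(-14+39a-27a^2).
\end{align*}
The quadratic in parentheses is at most $\frac1{12}$, so $G_1G_2G_3<1$.
\end{proof}

For $\eta>0$, let $U_\eta$ be the set of states with $x_1x_2x_3\le\eta$ and
$x_{1'}+x_{2'}+x_{3'}\le\eta$. These compact sets decrease to $Z$ as $\eta\to0$. By
Lemma~\ref{lem:cycle} and continuity, we can fix $\eta$ and $q<1$ so that
$G_1G_2G_3\le q$ and all $G_{i'}\le q$ on $U_\eta$. Then $U_\eta$ is invariant, and
both of its defining quantities tend to zero along every trajectory in it.

Take $x(0)\in U_\eta$ with $x_1x_2x_3>0$; the set of such states has nonempty
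interior. The three leaders keep positive power at all times, since $G>0$. Let
$\Omega$ be the set of limit points of the trajectory. It is a nonempty compact
subset of $Z$, and the dynamics maps it into itself. By Lemma~\ref{lem:cycle},
every orbit that starts strictly between $e_i$ and $e_{i+1}$ converges to $e_i$.
Hence $\Omega$ contains one of $e_1,e_2,e_3$.

By symmetry, it remains to show that $e_2\in\Omega$ implies $e_1\in\Omega$. We have
$G_1(e_2)=\frac43$, so we can choose $\beta\in(0,\frac12)$ such that
$G_1\ge\frac76$ on $B=\{x:x_2\ge1-\beta\}$. The trajectory visits $B$ infinitely
often. It must leave after each visit, because $x_1$ is positive and grows
geometrically in $B$. So there are infinitely many $t$ with $x(t)\in B$ and
$x(t+1)\notin B$.

Let $p$ be a limit point of these states $x(t)$. Then $p\in\Omega\cap B$, and the
image of $p$ has second coordinate at most $1-\beta$. On the part of the segment
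from $e_2$ to $e_3$ that lies in $B$, the second coordinate either equals $1$ or
strictly increases, so $p$ is not there. Thus $p$ lies strictly between $e_1$ and
$e_2$. Its orbit converges to $e_1$, and so $e_1\in\Omega$.
\end{proof}

We do not know which directed networks, beyond the undirected ones, guarantee
convergence under Friedkin's rule. Doubly stochastic matrices $C$ are a natural
class to try next. It is also open whether Theorem~\ref{thm:undirected} survives
when stubbornness is revised within a single issue.

\end{document}
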